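\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{dummy}{anything}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{question}[dummy]{Question}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}

\begin{document}

\title[Nonfillable surgeries along L-space knots]{A short proof of the nonexistence of fillable contact structures on small surgeries along L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ding, Li and Wu proved that if an L-space knot of genus $g\geq 1$ is a closed 3-braid, then its surgeries with slopes in $[2g-1,2g]$ carry no symplectically fillable contact structure. We give a short proof which needs no computation of Alexander polynomials or correction terms. It applies to every nontrivial L-space knot and to a longer interval of slopes. The same argument extends their theorem on a family of two-component links.
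\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Symplectic fillings are a basic source of tight contact structures. Among the usual notions of fillability (weak, strong and Stein) the first is the least restrictive, so an obstruction to weak fillings excludes all three. In this paper \emph{fillable} means weakly symplectically fillable.

Recall that a rational homology sphere $Y$ is an \emph{L-space} if $\widehat{HF}(Y)$ has rank $|H_1(Y)|$, and that $K\subset S^3$ is an \emph{L-space knot} if $S^3_r(K)$ is an L-space for some $r>0$. Taut foliations give rise to fillable contact structures, but L-spaces have no taut foliations. This leads to the following question.

\begin{question}
Which L-space surgeries along a knot carry a fillable contact structure?
\end{question}

For Seifert fibered spaces the answer is contained in the work of Lecuona and Lisca \cite{LeLi}. Kaloti and Tosun \cite{KaTo}, and Li and Liu \cite{LiLiu}, found hyperbolic surgeries along pretzel knots with no fillable contact structure. Ding, Li and Wu extended these examples to closed 3-braids. For $n\geq2$ and $m\geq1$, let $K_{n,m}$ and $K'_{n,m}$ be the closures of the positive braids
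$$(\sigma_1\sigma_2)^{3m+2}\sigma_1^{2n-4}\qquad\text{and}\qquad(\sigma_1\sigma_2)^{3m+1}\sigma_1^{2n-4}.$$

\begin{theorem}\cite[Theorem 1.2]{DLW}\label{thm:braid}
Let $K$ be a nontrivial L-space knot which is a closed 3-braid. Then $S^3_r(K)$ has no fillable contact structure for any rational $r\in[2g(K)-1,2g(K)]$. In particular, this holds for $S^3_r(K_{n,m})$ with $r\in[2n+6m-3,2n+6m-2]$, and for $S^3_r(K'_{n,m})$ with $r\in[2n+6m-5,2n+6m-4]$.
\end{theorem}

The unknot is excluded, tacitly in \cite{DLW}, because its $(-1)$-surgery is $S^3$.

The proof in \cite{DLW} starts from the classification of 3-braid L-space knots \cite{LeeVa}. It computes their Alexander polynomials and torsion coefficients, and checks case by case that every correction term of the $2g$-surgery is negative. It then applies a lattice-theoretic criterion and a cobordism lemma of Owens and Strle \cite{OwSt,OwSt1}. Nonino \cite{No} later developed this method into a test on the Alexander polynomial of a general L-space knot.

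We use none of these steps. A filling of $S^3_r(K)$, together with the surgery handles, forms a negative-definite 4-manifold in which $K$ bounds a disk of self-intersection $-\lceil r\rceil$. The adjunction inequality for the invariant $\tau$ then bounds $g(K)$. The braid index plays no role, and we obtain a stronger statement.

\begin{theorem}\label{thm:main}
Let $K$ be an L-space knot of genus $g\geq1$, and let $r\geq 2g-1$ be rational. If $S^3_r(K)$ has a fillable contact structure, then
$$2g\leq\lceil r\rceil-\sqrt{\lceil r\rceil}.$$
In particular, $S^3_r(K)$ has no fillable contact structure for $r\in[2g-1,2g+1]$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} removes the hypothesis on torsion coefficients from \cite[Theorem 1.4]{DLW}, and the square-free hypothesis from Nonino's result on the Baker--Kegel knots \cite{No}. For the pretzel knot $P(-2,3,7)$, which has genus $5$, it excludes all slopes in $[9,13]$.
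\end{remark}

The closest earlier result is due to Greene \cite[Theorem 1.1]{Gr}. He proved $2g\leq p-\sqrt p$ when an integral $p$-surgery along an L-space knot bounds a negative-definite 4-manifold with torsion-free first homology. The gluing construction and the form of our bound are his. A symplectic filling may have torsion in its first homology, so his statement does not apply directly; see Remark~\ref{rem:greene}. The way we read a bound $p-\sqrt p$ from the $\tau$ inequality also appears in \cite[Corollary 2.13]{Na}, and our treatment of rational slopes is in the spirit of \cite[Lemma 2.6]{OwSt1}. Mark and Tosun \cite[Proposition 1.7]{MT} used disks in blow-ups of $B^4$ to bound the slope from below by twice the slice genus, for those fillable structures that come from positive contact surgery. Our contribution is the observation that these ideas combine into a direct argument covering all contact structures and all rational slopes in the range.

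Now we turn to the links $\mathbb{L}_n=L_1\cup L_2$, $n\geq1$, of \cite[Figure 2]{DLW}. Here $L_2=T(2,2n+1)$, and $L_1$ is an unknot encircling two oppositely oriented strands of $L_2$. Blowing down $L_1$ with framing $+1$ turns $L_2$ into $T(2,2n+3)$. The next theorem contains all cases of \cite[Theorem 1.5]{DLW}.

\begin{theorem}\label{thm:link}
Let $p_1$ be a positive integer. Then $S^3_{p_1,p_2}(\mathbb{L}_n)$ has no fillable contact structure if\\
(1) $p_2=2n+1$, or\\
(2) $p_2=2n+2$ and $n\geq2$, or\\
(3) $p_2=4$, $n=1$ and $p_1\leq2$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

All 4-manifolds are smooth, compact, connected and oriented. The proof of Theorem~\ref{thm:main} uses three standard results of Ozsv\'ath and Szab\'o. The first two are also the starting point of \cite{DLW}.

\begin{theorem}\cite[Theorem 1.4]{OSgenus}\label{thm:filling}
Every weak symplectic filling $W$ of an L-space has $b_2^+(W)=0$.
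\end{theorem}

\begin{theorem}\cite{OSgenus,OSlens,OSrational}\label{thm:lspace}
Let $K$ be an L-space knot of genus $g\geq1$. Then $\tau(K)=g$, and $S^3_r(K)$ is an L-space for every rational $r\geq2g-1$.
\end{theorem}

The first assertion is \cite[Theorem 1.2 and Corollary 1.6]{OSlens} together with genus detection \cite[Theorem 1.2]{OSgenus}. The second follows from \cite[Proposition 9.6]{OSrational}.

The third result is the genus bound for $\tau$, which holds for arbitrary knots. Let $Z$ be a 4-manifold with $\partial Z=S^3$ and $b_1(Z)=b_2^+(Z)=0$. By Donaldson's theorem \cite{Do}, the group $H_2(Z,\partial Z)\cong H_2(Z)$ has, modulo torsion, a basis $e_1,\dots,e_b$ with $e_i\cdot e_j=-\delta_{ij}$.

\begin{theorem}\cite[Theorem 1.1]{OStau}\label{thm:tau}
Let $\Sigma\subset Z$ be a smoothly and properly embedded connected oriented surface bounded by a knot $K\subset S^3$, and write $[\Sigma]=\sum s_je_j$. Then
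$$2\tau(K)+\sum|s_j|+[\Sigma]\cdot[\Sigma]\leq2g(\Sigma).$$
\end{theorem}

\section{Nonexistence of fillable contact structures}\label{sec:proofs}

\subsection{Dehn surgeries along L-space knots}

\begin{lemma}\label{lem:cap}
Let $Y$ be the result of surgery along an integrally framed link $L\subset S^3$ with positive-definite linking matrix, and let $K$ be a component of $L$ with framing $p$. If $Y$ bounds a 4-manifold $W$ with $b_2^+(W)=0$, then $2\tau(K)\leq p-\sqrt p$.
\end{lemma}

\begin{proof}
Note that $Y$ is a rational homology sphere. Surgery along a loop of infinite order in $H_1(W)$ lowers $b_1(W)$ and changes neither $b_2(W)$ nor the signature. So we may assume $b_1(W)=0$.

Let $C$ be the cobordism from $S^3$ to $Y$ obtained by attaching 2-handles to $S^3\times[0,1]$ along $L$. Its intersection form is the linking matrix of $L$. Put
$$Z=W\cup_Y(-C).$$
Since $\partial(-C)=S^3\sqcup-Y$, we have $\partial Z=S^3$ as oriented manifolds. The manifold $Z$ is obtained from $W$ by adding 2-handles, so $b_1(Z)=0$. Over $\mathbb{Q}$ its intersection form is the direct sum of those of $W$ and $-C$, so $b_2^+(Z)=0$.

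The core of the handle attached along $K$, together with $K\times[0,1]$, is a disk $D\subset Z$ bounded by $K$. Its self-intersection is $p$ in $C$, hence $-p$ in $Z$. Writing $[D]=\sum s_je_j$, we get $\sum s_j^2=p$, and therefore $\sum|s_j|\geq\sqrt p$. Theorem~\ref{thm:tau} now gives $2\tau(K)+\sqrt p-p\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be a weak symplectic filling of a contact structure on $S^3_r(K)$. By Theorems~\ref{thm:lspace} and~\ref{thm:filling}, we have $\tau(K)=g$ and $b_2^+(W)=0$.

Expand $r$ as a continued fraction: put $r_0=r$ and $a_j=\lceil r_j\rceil$, and define $r_{j+1}$ by $r_j=a_j-1/r_{j+1}$ until some $r_k$ is an integer. All the $r_j$ are positive. By slam-dunks \cite[Section 5.3]{GS}, $S^3_r(K)$ is the surgery along $K$ with framing $a_0$ together with a chain of successive meridians with framings $a_1,\dots,a_k$. The linking matrix is tridiagonal, with diagonal entries $a_0,\dots,a_k$ and adjacent entries $\pm1$. Clearing it from the last row upwards gives $\operatorname{diag}(r_0,\dots,r_k)$, so it is positive-definite. Thus Lemma~\ref{lem:cap} applies with $p=a_0=\lceil r\rceil$ and gives
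$$2g\leq p-\sqrt p.$$
Since $g\geq1$, this forces $p>1$, so $p\geq2g+\sqrt p>2g+1$. Hence $r>2g+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
The first assertion is a special case of Theorem~\ref{thm:main}. The knots $K_{n,m}$ and $K'_{n,m}$ are L-space knots: they are positive torus knots if $n=2$, and for $n>2$ this is a theorem of Vafaee \cite{Va}. A knot which closes a positive 3-braid with $c$ crossings has $2g=c-2$. So $2g(K_{n,m})=2n+6m-2$ and $2g(K'_{n,m})=2n+6m-4$, which gives the stated intervals.
\end{proof}

\begin{remark}\label{rem:greene}
Theorem~\ref{thm:tau} gives the shortest route, but it can be avoided. When $K$ is an L-space knot of genus $g$, one can finish the proof of Lemma~\ref{lem:cap} by Greene's argument \cite[Sections 2--3]{Gr}. We arrange it so that torsion plays no role. It uses the following facts about correction terms.

(a) If $V$ is negative-definite and $\partial V$ is a rational homology sphere, then $c_1(\mathfrak{s})^2+b_2(V)\leq4d(\partial V,\mathfrak{s}|_{\partial V})$ for every Spin$^c$ structure $\mathfrak{s}$ on $V$ \cite[Theorem 9.6]{OSd}.

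(b) For $0\leq i\leq p/2$ we have $4d(S^3_p(K),i)=(p-2i)^2/p-1-8t_i(K)$ \cite[Theorem 6.1]{OwSt}. Here $i$ labels the restriction of the Spin$^c$ structure on the surgery trace whose Chern class takes the value $2i-p$ on a generator. The torsion coefficient $t_i(K)$ is positive for $0\leq i<g$ \cite[Section 2]{Gr}.

Let $V$ be the exterior of $D$ in $Z$. It is negative-definite, with $\partial V=S^3_p(K)$ and $b_2(V)=b-1$. Choose the signs of the $e_j$ so that $s_j\geq0$, and put $s=\sum s_j$. Then $\sqrt p\leq s\leq p$, and $i=(p-s)/2$ is an integer. Take a Spin$^c$ structure on $Z$ whose Chern class takes the value $-1$ on each $e_j$. It restricts to the structure $i$ on $\partial V$, and it has $c_1^2=-b+s^2/p$ on $V$. By (a) and (b),
$$\frac{s^2}{p}-1\leq\frac{s^2}{p}-1-8t_i(K).$$
Hence $i\geq g$, that is, $2g\leq p-s\leq p-\sqrt p$.
\end{remark}

\subsection{Dehn surgeries along two-component L-space links}

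This subsection is not needed for Theorems~\ref{thm:braid} and~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Fix $p_2\geq2n+1$ and write $Y_q=S^3_{q,p_2}(\mathbb{L}_n)$. By Theorem~\ref{thm:lspace}, both
$$Y_\infty=S^3_{p_2}(T(2,2n+1))\qquad\text{and}\qquad Y_1=S^3_{p_2}(T(2,2n+3))$$
are L-spaces. For each integer $q\geq1$, the manifolds $Y_\infty,Y_q,Y_{q+1}$ form a surgery triad with $|H_1(Y_{q+1})|=|H_1(Y_\infty)|+|H_1(Y_q)|$. In such a triad the third manifold is an L-space if the first two are \cite[Proposition 2.1]{OSlens}. By induction $Y_{p_1}$ is an L-space, as was observed in \cite{DLW}.

Suppose that $Y_{p_1}$ has a fillable contact structure. The linking matrix is $\operatorname{diag}(p_1,p_2)$, so Theorem~\ref{thm:filling} and Lemma~\ref{lem:cap}, applied to the component $L_2$, give $2n\leq p_2-\sqrt{p_2}$. This fails in cases (1) and (2).

In case (3), slide one of the two encircled strands of $L_2$ over $L_1$ along a short band, so that it winds once around the other strand. This inserts a full twist, whose sign is determined by the band, and we choose the sign that produces $T(2,5)$. The new component has framing $p=p_1+4\leq6$, and the linking matrix is still positive-definite. Lemma~\ref{lem:cap} gives $4\leq p-\sqrt p\leq6-\sqrt6$, which is false.
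\end{proof}

\begin{thebibliography}{99}

\bibitem{DLW} F. Ding, Y. Li and Z. Wu, \emph{Nonexistence and existence of fillable contact structures on 3-manifolds}, arXiv:2111.02151.

\bibitem{Do} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987), 397--428.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Gr} J. E. Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. 100 (2015), 491--506.

\bibitem{KaTo} A. Kaloti and B. Tosun, \emph{Hyperbolic rational homology spheres not admitting fillable contact structures}, Math. Res. Lett. 24 (2017), 1693--1705.

\bibitem{LeLi} A. G. Lecuona and P. Lisca, \emph{Stein fillable Seifert fibered 3-manifolds}, Algebr. Geom. Topol. 11 (2011), 625--642.

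\bibitem{LeeVa} C. R. S. Lee and F. Vafaee, \emph{On 3-braids and L-space knots}, arXiv:1911.01289.

\bibitem{LiLiu} Y. Li and Y. Liu, \emph{Hyperbolic 3-manifolds admitting no fillable contact structures}, arXiv:1508.07056.

\bibitem{MT} T. E. Mark and B. Tosun, \emph{Fillable contact structures from positive surgery}, arXiv:2301.10122.

\bibitem{Na} K. Nakamura, \emph{Trace embeddings from zero surgery homeomorphisms}, arXiv:2203.14270.

\bibitem{No} I. Nonino, \emph{L-space knots with positive surgeries that are not weakly symplectically fillable}, arXiv:2404.17308.

\bibitem{OwSt} B. Owens and S. Strle, \emph{A characterization of the $\mathbb{Z}^n\oplus\mathbb{Z}(\delta)$ lattice and definite nonunimodular intersection forms}, Amer. J. Math. 134 (2012), 891--913.

\bibitem{OwSt1} B. Owens and S. Strle, \emph{Dehn surgeries and negative-definite four-manifolds}, Selecta Math. (N.S.) 18 (2012), 839--854.

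\bibitem{OSd} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261.

\bibitem{OStau} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. 7 (2003), 615--639.

\bibitem{OSgenus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004), 311--334.

\bibitem{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005), 1281--1300.

\bibitem{OSrational} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011), 1--68.

\bibitem{Va} F. Vafaee, \emph{On the knot Floer homology of twisted torus knots}, Int. Math. Res. Not. IMRN (2015), 6516--6537.

\end{thebibliography}

\end{document}
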